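\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{\bf Lemma}
\newtheorem{defn}{\bf Definition}
\newtheorem{thm}{\bf Theorem}
\newtheorem{rem}{\bf Remark}
\newtheorem{ex}{\bf Example}

\begin{document}

\title{An Elementary Derivation of the Diversity-Multiplexing Tradeoff of the MIMO Half-Duplex Relay Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Karmakar and Varanasi which expresses the diversity-multiplexing tradeoff of the dynamic, Rayleigh faded, half-duplex relay channel, with any numbers of antennas, as a minimum over two variables. The original proof goes through the asymptotic joint eigenvalue density of three correlated Wishart matrices. No eigenvalue density is used here, not even that of a single Wishart matrix. Gram--Schmidt orthogonalization reduces the outage probability to products of scalar Gaussian probabilities. Counting the factors shows that the outage exponent is an average of one quadratic polynomial over integer points, and Jensen's inequality finds the least such average. Both the multivariable and the two-variable forms of the theorem follow, the latter with a closed-form objective function.
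\end{abstract}

\section{Introduction}
\label{sec:intro}

A half-duplex relay must divide its time between listening to the source and transmitting to the destination. On a slowly fading channel the best division depends on the fading state, and a relay that adapts to that state is called \emph{dynamic}. The subject of this paper is the dynamic multi-input, multi-output (MIMO) half-duplex relay channel (HD-RC) with $m$ source, $k$ relay and $n$ destination antennas. Its performance at high signal-to-noise ratio (SNR) is measured by the diversity-multiplexing tradeoff (DMT) of Zheng and Tse~\cite{ZT}.

The coding side of the problem was settled first. Yuksel and Erkip~\cite{YE} proved that compress-and-forward relaying is DMT optimal. The quantize-map-and-forward (QMF) scheme of Avestimehr, Diggavi and Tse~\cite{ADT} comes within a constant number of bits of the cut-set bound (see also \cite{PAT,OD}). The DMT is therefore the outage exponent of the cut-set bound. The difficulty lies in computing this exponent, because the bound involves three dependent random determinants.

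For a static relay, only two determinants need to be handled at a time. L\'ev\^eque, Vignat and Y\"uksel~\cite{LVY} did this by conditioning on the direct link and finding the asymptotics of an integral over the unitary group. Karmakar and Varanasi solved the dynamic problem, for $m=n$ in \cite{KVsym} and in general in \cite[Theorems 3 and 4]{KV}. We know of no other proof of the general result. Their proof relies on a conditional eigenvalue density from \cite{KVddf}, which is extracted from exact formulas for correlated Wishart matrices involving determinants of hypergeometric functions. They combine two such densities with the Wishart density and apply Laplace's method. They then reduce the resulting optimization problem to two variables through an analysis of its feasible region.

This paper proves the same two theorems from two elementary observations.
\begin{itemize}
\item For a Gaussian matrix whose columns have different variances, the joint distribution \emph{function} of the singular values is, up to constants, a product of scalar probabilities (Lemma~\ref{lem:gauss}). This one estimate serves for all three links and for both bounds on the DMT. It replaces the eigenvalue densities, their asymptotic analysis and Laplace's method.
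\item The exponent so obtained is the average, over integer points, of a polynomial that is a sum of four squares and an affine function. Its minimization is then an instance of Jensen's inequality (Lemma~\ref{lem:jensen}). The same convexity gives the reduction to two variables.
\end{itemize}

Several ingredients are borrowed. The independence of Gram--Schmidt coordinates is Bartlett's decomposition~\cite{Bartlett}, and column pivoting is due to Businger and Golub~\cite{BG}. Ordered triangular decompositions have been used in the DMT analysis of point-to-point channels by Slock~\cite{Slock} and by Jiang and Varanasi~\cite{JV}. The interpretation of diversity as the codimension of a rank condition, which suggests our polynomial, is from \cite{ZT}. The conditioning on the direct link follows \cite{LVY,KV}, and the variables $(a,b,s)$ and the extremal exponents $\phi$ below are those of \cite{KV}. The contribution here is Lemmas~\ref{lem:gauss} and~\ref{lem:jensen} and the proof built from them. The only results of information theory that we assume are Fano's inequality, the cut-set bound and the optimality of Gaussian inputs.

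Section~\ref{sec:model} contains the model and the lemmas. Section~\ref{sec:dmt} derives matching bounds on the DMT and states the theorems, and Section~\ref{sec:conclusion} concludes. The appendices contain a proof of the known reduction to outage and the algebra that puts the answer in the forms given in \cite{KV}.

\medskip
\noindent{\bf Notations:} We write $x^+=\max\{x,0\}$ and $x\land y=\min\{x,y\}$, and $|\mathcal{S}|$ for the size of a set. A matrix $X$ has conjugate transpose $X^\dagger$, Frobenius norm $\|X\|$ and singular values $\sigma_1(X)\geq\sigma_2(X)\geq\cdots$. The positive semidefinite order is $\preceq$. Logarithms have base $2$ unless another base is shown, and the SNR satisfies $\rho\geq2$. The relation $f\lesssim f'$ means that $f\leq cf'$ for a constant $c$ depending only on the dimensions, and $f\asymp f'$ means $f\lesssim f'\lesssim f$. An integral without limits is over $t\in(0,1)$. Finally, $u=m\land n$, $p=m\land k$ and $q=n\land k$.

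\section{System model and preliminaries}
\label{sec:model}

The model is that of \cite{KV}. The matrices $H_{SD}\in\mathbb{C}^{n\times m}$, $H_{SR}\in\mathbb{C}^{k\times m}$ and $H_{RD}\in\mathbb{C}^{n\times k}$, together denoted by $\mathcal{H}$, have independent $\mathcal{CN}(0,1)$ entries and stay fixed during a codeword. While the relay listens,
\[
Y_D=H_{SD}X_S+Z_D,\qquad Y_R=H_{SR}X_S+Z_R.
\]
While it transmits, it observes nothing and
\[
Y_D=H_{SD}X_S+H_{RD}X_R+Z_D.
\]
The noise entries are independent $\mathcal{CN}(0,1)$ variables. For each $\mathcal{H}$, the source and the relay each have average power at most $\rho$ per transmitted symbol. The relay and the destination know $\mathcal{H}$, and the source does not. The schedule of the relay is unrestricted.

Let $P_e^*(\rho)$ be the infimum, over all block lengths and all schemes of rate $R=R(\rho)$, of the error probability averaged over $\mathcal{H}$. For rates with $R\to\infty$ and $R/\log\rho\to r\in[0,u]$, the DMT is
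\[
d^*(r)=\lim_{\rho\to\infty}\bigl(-\log_\rho P_e^*(\rho)\bigr).
\]
The existence of the limit is part of what will be proved.

The cut-set bound is governed by the determinants
\begin{align*}
L_0&=\det(I_m+\rho H_{SD}^\dagger H_{SD}),\\
L_1&=\det(I_m+\rho H_{SD}^\dagger H_{SD}+\rho H_{SR}^\dagger H_{SR}),\\
L_2&=\det(I_n+\rho H_{SD}H_{SD}^\dagger+\rho H_{RD}H_{RD}^\dagger)
\end{align*}
through the quantity
\begin{equation}
\label{eq:C}
C=\max_{0\leq t_d\leq1}\min\bigl\{t_d\log L_1+(1-t_d)\log L_0,\ t_d\log L_0+(1-t_d)\log L_2\bigr\},
\end{equation}
which is nondecreasing in each $L_i$. If $(L_0,L_1,L_2)=(\rho^a,\rho^{a+b},\rho^{a+s})$ with $b,s\geq0$, the best switching time is $t_d^*=s/(b+s)$, and
\begin{equation}
\label{eq:g}
C=g(a,b,s)\log\rho,\qquad g(a,b,s)\triangleq a+\frac{bs}{b+s}.
\end{equation}
Throughout, a fraction with zero numerator is read as $0$. On $[0,\infty)^3$ the function $g$ is continuous, homogeneous of degree one and nondecreasing in each variable.

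\begin{lemma}[Reduction to outage; cf.\ \cite{YE,ADT,OD}]
\label{lem:outage}
There is a constant $\kappa=\kappa(m,k,n)$ such that, for $R>0$,
\[
R^{-1}\Pr\{C\leq R-\kappa\}\leq P_e^*(\rho)\leq\Pr\{C\leq R+\kappa\}.
\]
The upper bound holds even if the relay knows nothing about $\mathcal{H}$ except $t_d^*$.
\end{lemma}
\begin{IEEEproof}
This reduction is known. For completeness, a proof is included in Appendix~\ref{app:outage}.
\end{IEEEproof}

Take a singular value decomposition $H_{SD}=U_D\Sigma U_S^\dagger$, and put $G_1=H_{SR}U_S$ and $G_2=H_{RD}^\dagger U_D$. By unitary invariance, $H_{SD}$, $G_1$ and $G_2$ are independent matrices with independent $\mathcal{CN}(0,1)$ entries. Let $\lambda_i=\sigma_i(H_{SD})^2$, with $\lambda_i=0$ for $i>u$, and let $\Lambda_j=\mathrm{diag}(1+\rho\lambda_i)_{i\leq j}$. Then
\begin{equation}
\label{eq:diag}
L_0=\det\Lambda_m=\det\Lambda_n,\qquad
L_1=\det(\Lambda_m+\rho G_1^\dagger G_1),\qquad
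L_2=\det(\Lambda_n+\rho G_2^\dagger G_2).
\end{equation}

\subsection{Small singular values of a Gaussian matrix with unequal column variances}

The next lemma is the only random matrix estimate that we need.

\begin{lemma}
\label{lem:gauss}
Let $X\in\mathbb{C}^{K\times M}$ have independent entries, those in column $j$ being $\mathcal{CN}(0,\rho^{v_j})$ with $v_j\leq1$. Let $\nu=K\land M$ and $\infty\geq w_1\geq\cdots\geq w_\nu\geq0$. Put $V(t)=|\{j:v_j>t\}|$ and $W(t)=|\{i:w_i>t\}|$. Then
\[
\Pr\bigl\{\sigma_i(X)^2\leq\rho^{w_i}\text{ for all }i\leq\nu\bigr\}\asymp\rho^{-\int(K-W)(V-W)^+}.
\]
\end{lemma}

\begin{IEEEproof}
Denote the columns by $\mathbf{x}_1,\ldots,\mathbf{x}_M$. Almost surely any $\nu$ of them are linearly independent. Let $\mathbf{e}_1,\ldots,\mathbf{e}_\nu$ be the Gram--Schmidt orthonormalization of the first $\nu$. For $i\leq\nu$, and for a constant $c>0$ depending only on $K$ and $M$, define
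\[
\Delta_i=\max_{j\geq i}\,\mathrm{dist}\bigl(\mathbf{x}_j,\mathrm{span}(\mathbf{x}_1,\ldots,\mathbf{x}_{i-1})\bigr),\qquad
\mathcal{E}_c=\{\Delta_i^2\leq c\rho^{w_i}\text{ for all }i\leq\nu\}.
\]

{\bf Step 1} (the probability of $\mathcal{E}_c$): Let $z_{1j},\ldots,z_{Kj}$ be the coordinates of $\mathbf{x}_j$ in an orthonormal basis that depends only on the earlier columns and begins with $\mathbf{e}_1,\ldots,\mathbf{e}_{(j-1)\land K}$. By unitary invariance, the $z_{ij}$ are independent and $z_{ij}\sim\mathcal{CN}(0,\rho^{v_j})$. We have $\Delta_i^2=\max_{j\geq i}\sum_{l\geq i}|z_{lj}|^2$, and the $w_i$ are nonincreasing. Hence
\[
\bigl\{|z_{ij}|^2\leq(c/K)\rho^{w_{i\land j}}\text{ for all }i,j\bigr\}\subseteq\mathcal{E}_c\subseteq
\bigl\{|z_{ij}|^2\leq c\rho^{w_{i\land j}}\text{ for all }i,j\bigr\}.
\]
A $\mathcal{CN}(0,1)$ variable $z$ has $\Pr\{|z|^2\leq y\}=1-e^{-y}\asymp1\land y$. Therefore
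\[
\Pr(\mathcal{E}_c)\asymp\rho^{-\sum_{i,j}(v_j-w_{i\land j})^+}.
\]
The term $(v_j-w_{i\land j})^+$ is the length of $\{t\in(0,1):w_{i\land j}\leq t<v_j\}$. Moreover, $w_{i\land j}\leq t$ exactly when both $i$ and $j$ exceed $W(t)$. Counting the pairs $(i,j)$ for each $t$ gives
\begin{equation}
\label{eq:count}
\sum_{i,j}(v_j-w_{i\land j})^+=\int(K-W(t))\,\bigl|\{j>W(t):v_j>t\}\bigr|\,dt\ \geq\ \int(K-W)(V-W)^+,
\end{equation}
with equality if $v_1\geq\cdots\geq v_M$.

{\bf Step 2} (lower bound): Reordering the columns changes neither the singular values nor $V$, so assume $v_1\geq\cdots\geq v_M$. Projecting all columns onto the span of the first $i-1$ gives a matrix of rank $i-1$ within distance $\sqrt{M}\Delta_i$ of $X$. Thus $\sigma_i(X)^2\leq M\Delta_i^2$, and the event in the lemma contains $\mathcal{E}_{1/M}$.

{\bf Step 3} (upper bound): Suppose that the columns are in greedy order, meaning that $\mathbf{x}_i$ attains the maximum in $\Delta_i$ for every $i\leq\nu$. Then
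\[
[\mathbf{x}_1\cdots\mathbf{x}_i]=[\mathbf{e}_1\cdots\mathbf{e}_i]\,\mathrm{diag}(\Delta_1,\ldots,\Delta_i)\,\Gamma,
\]
where $\Gamma$ is upper triangular with unit diagonal and entries of modulus at most $1$. Cramer's rule gives $\|\Gamma^{-1}\|\lesssim1$. Since $\Delta_1\geq\cdots\geq\Delta_i$, it follows that
\[
\Delta_i\lesssim\sigma_i([\mathbf{x}_1\cdots\mathbf{x}_i])\leq\sigma_i(X).
\]
Every matrix has a greedy order. So, for a suitable $c$, the event in the lemma implies that $\mathcal{E}_c$ holds for at least one of the $M!$ fixed orders of the columns. Step 1 applies to each fixed order, and the union bound completes the proof.
\end{IEEEproof}

\subsection{A quadratic polynomial and its interpolation}

Lemma~\ref{lem:gauss} will be used once for each link. The three integrands will add up to the polynomial
\begin{equation}
\label{eq:Q}
Q(a,b,s)=(m-a)(n-a)+(k-b)(m-a-b)+(k-s)(n-a-s),
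\end{equation}
considered on the polytope
\[
\mathcal{P}=\{(a,b,s)\in[0,\infty)^3:\ b\leq k,\ s\leq k,\ a+b\leq m,\ a+s\leq n\}.
\]
At an integer point, $Q$ is the codimension of the set of channels for which the direct link has rank $a$ and the two cuts have ranks $a+b$ and $a+s$, although we shall not need this fact. Define
\begin{equation}
\label{eq:J}
J(a,b,s)=Q(a,b,s)+\psi(b)+\psi(s)+\psi(a+b)+\psi(a+s),\qquad
\psi(y)=\tfrac12(y-\lfloor y\rfloor)(\lceil y\rceil-y).
\end{equation}
Then $J\geq Q\geq0$ on $\mathcal{P}$, and $J=Q$ at integer points.

\begin{defn}[Exponent triple]
An \emph{exponent triple} consists of nondecreasing vectors $\bar\alpha\in[0,1]^u$, $\bar\beta\in[0,1]^p$ and $\bar\delta\in[0,1]^q$. We set $\alpha_i=1$ for $i>u$. Its \emph{counting functions} on $(0,1)$ are
\[
A(t)=|\{i:\alpha_i\leq t\}|,\qquad B(t)=|\{j:1-\beta_j>t\}|,\qquad S(t)=|\{l:1-\delta_l>t\}|.
\]
Its \emph{mean} is $\int(A,B,S)=\bigl(\sum_i(1-\alpha_i),\sum_j(1-\beta_j),\sum_l(1-\delta_l)\bigr)$. It is \emph{admissible} if $(A,B,S)$ takes its values in $\mathcal{P}$, that is, if $A+B\leq m$ and $A+S\leq n$.
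\end{defn}

For $x=(a,b,s)\in\mathcal{P}$, let $\phi(x)=(\phi_\alpha(a),\phi_\beta(b),\phi_\delta(s))$ be the exponent triple
\begin{equation}
\label{eq:phi}
\alpha_i=\bigl(1-(a-i+1)^+\bigr)^+,\qquad\beta_j=\bigl(1-(b-j+1)^+\bigr)^+,\qquad\delta_l=\bigl(1-(s-l+1)^+\bigr)^+.
\end{equation}

\begin{lemma}
\label{lem:jensen}
The function $J$ is convex, and the following hold.
\begin{itemize}
\item[i.] If a step function $(A,B,S):(0,1)\to\mathcal{P}\cap\mathbb{Z}^3$ has integral $x$, then $x\in\mathcal{P}$ and $\int Q(A,B,S)\geq J(x)$.
\item[ii.] For $x\in\mathcal{P}$, the triple $\phi(x)$ is admissible with mean $x$, and its counting functions satisfy $\int Q(A,B,S)=J(x)$.
\end{itemize}
\end{lemma}

\begin{IEEEproof}
Expanding \eqref{eq:Q} gives
\begin{equation}
\label{eq:squares}
\begin{split}
Q={}&mn+km+kn-(m+n+2k)a-(m+k)b-(n+k)s\\
&+\tfrac12\bigl[b^2+s^2+(a+b)^2+(a+s)^2\bigr].
\end{split}
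\end{equation}
The function $y^2/2+\psi(y)$ is the piecewise linear interpolant of $y^2/2$ at the integers, so it is convex. Hence $J$ is convex. Since $J=Q$ on $\mathbb{Z}^3$ and $\mathcal{P}$ is convex, Part i is Jensen's inequality.

The counting functions of $\phi(x)$ are $A=\lfloor a+t\rfloor$, $B=\lceil b-t\rceil$ and $S=\lceil s-t\rceil$, whose integrals are $a$, $b$ and $s$. Here $A-a\in(t-1,t]$, while $B-b$ and $S-s$ lie in $[-t,1-t)$. Each of the integers $B$, $S$, $A+B$ and $A+S$ thus differs from its mean by less than $1$, and so equals the floor or the ceiling of that mean. This proves admissibility. The interpolant is affine between the floor and the ceiling, so Jensen's inequality holds with equality.
\end{IEEEproof}

\section{DMT of the MIMO HD-RC}
\label{sec:dmt}

For $r\geq0$, let
\begin{equation}
\label{eq:d}
d(r)=\min\{J(x):x\in\mathcal{P},\ g(x)\leq r\}.
\end{equation}
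The next two subsections show that $d^*(r)=d(r)$.

\subsection{An upper bound on the DMT}
\label{sub:upper}

Fix $x=(a,b,s)\in\mathcal{P}$, and let $(\bar\alpha,\bar\beta,\bar\delta)=\phi(x)$ have counting functions $A,B,S$. With $D_j=\mathrm{diag}(\rho^{1-\alpha_i})_{i\leq j}$, consider the independent matrices
\[
X_0=\sqrt\rho\,H_{SD},\qquad X_1=\sqrt\rho\,G_1D_m^{-1/2},\qquad X_2=\sqrt\rho\,G_2D_n^{-1/2}.
\]
Apply Lemma~\ref{lem:gauss} to them with the following data, where the last column is valid for all but finitely many $t$:
\begin{equation}
\label{eq:table}
\begin{array}{c|ccccc}
 & K\times M & v_j & w_i & V(t) & W(t)\\ \hline
X_0 & n\times m & 1 & 1-\alpha_i & m & A(1-t)\\
X_1 & k\times m & \alpha_j & 1-\beta_i & m-A(t) & B(t)\\
X_2 & k\times n & \alpha_j & 1-\delta_i & n-A(t) & S(t)
\end{array}
\end{equation}
After the substitution $t\mapsto1-t$ in the first row, the three exponents add up to
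\begin{equation}
\label{eq:E}
E=\int\Bigl[(m-A)(n-A)+(k-B)(m-A-B)^++(k-S)(n-A-S)^+\Bigr].
\end{equation}
By Part ii of Lemma~\ref{lem:jensen}, $E=\int Q(A,B,S)=J(x)$.

When all three events occur, $\Lambda_m\preceq2D_m$ and $\Lambda_n\preceq2D_n$. Then \eqref{eq:diag} gives $L_0\leq2^m\rho^a$ and
\[
L_1\leq\det(2D_m+\rho G_1^\dagger G_1)=\rho^a\det(2I_m+X_1^\dagger X_1)\leq3^m\rho^{a+b}.
\]
In the same way $L_2\leq3^n\rho^{a+s}$. By \eqref{eq:C} and \eqref{eq:g},
\begin{equation}
\label{eq:lower}
\Pr\{C\leq g(x)\log\rho+2(m+n)\}\gtrsim\rho^{-J(x)}.
\end{equation}

Now let $x^*$ attain \eqref{eq:d}, and take $x=\theta x^*\in\mathcal{P}$ with $0<\theta<1$. Since $g(x)\leq\theta r$, the threshold in \eqref{eq:lower} is below $R-\kappa$ for large $\rho$. Lemma~\ref{lem:outage} then gives $P_e^*(\rho)\gtrsim R^{-1}\rho^{-J(\theta x^*)}$. Letting $\rho\to\infty$ and then $\theta\to1$, we obtain
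\begin{equation}
\label{eq:limsup}
\limsup_{\rho\to\infty}\bigl(-\log_\rho P_e^*(\rho)\bigr)\leq d(r).
\end{equation}

\subsection{A lower bound on the DMT}
\label{sub:lower}

This time put
\[
X_0=\sqrt\rho\,H_{SD},\qquad X_1=\sqrt\rho\,G_1\Lambda_m^{-1/2},\qquad X_2=\sqrt\rho\,G_2\Lambda_n^{-1/2},
\]
and let $\xi_i(X)=\log_\rho(1+\sigma_i(X)^2)$. By \eqref{eq:g} and \eqref{eq:diag},
\begin{equation}
\label{eq:Cxi}
C=g\Bigl(\sum_i\xi_i(X_0),\sum_j\xi_j(X_1),\sum_l\xi_l(X_2)\Bigr)\log\rho.
\end{equation}
Let $N=\lceil\log\rho\rceil$. Round $\xi_i(X_0)$, $\xi_j(X_1)$ and $\xi_l(X_2)$ down to the grid $\{0,1/N,\ldots,1\}$, values above $1$ being rounded to $1$. Call the results $1-\alpha_i$, $1-\beta_j$ and $1-\delta_l$. This defines a random exponent triple with at most $(N+1)^{u+p+q}$ possible values.

Fix one value, with counting functions $A,B,S$. We bound its probability by applying Lemma~\ref{lem:gauss} to $X_0$, and to $X_1$ and $X_2$ conditionally on $H_{SD}$. The data are as follows.
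\begin{itemize}
\item If $\xi_i(X)$ rounds to $y$, then $\sigma_i(X)^2\leq\rho^{w_i}$, where $w_i=y+1/N$ for $y<1$ and $w_i=\infty$ for $y=1$.
\item Given any $H_{SD}$ that produces $\bar\alpha$, the matrices $X_1$ and $X_2$ are independent and of the form required in the lemma. They have $v_j=1-\log_\rho(1+\rho\lambda_j)\leq1$, and $|v_j^+-\alpha_j|\leq1/N$.
\end{itemize}
The functions $V$ and $W$ therefore agree with those in \eqref{eq:table} outside a subset of $(0,1)$ of length $\lesssim1/N$. The integrands are bounded and $\rho^{1/N}\leq2$. Hence the fixed value has probability $\lesssim\rho^{-E}$, with $E$ as in \eqref{eq:E}.

The triple need not be admissible, but \eqref{eq:E} can be written as
\[
E=\int Q\bigl(A,\ B\land(m-A),\ S\land(n-A)\bigr),
\]
and here the argument of $Q$ lies in $\mathcal{P}\cap\mathbb{Z}^3$. Let $x$ be the integral of this argument. We have only rounded down and truncated, so $x$ is coordinatewise at most the argument of $g$ in \eqref{eq:Cxi}. If the fixed value occurs for some channel with $C\leq r\log\rho$, then $g(x)\leq r$, and Part i of Lemma~\ref{lem:jensen} gives $E\geq J(x)\geq d(r)$. Summing over these values, we get, uniformly in $r\geq0$,
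\begin{equation}
\label{eq:upper}
\Pr\{C\leq r\log\rho\}\lesssim(\log\rho)^{u+p+q}\rho^{-d(r)}.
\end{equation}

Use \eqref{eq:upper} at $r_\rho=(R+\kappa)/\log\rho$, which tends to $r$. Since $\mathcal{P}$ is compact and $J$ and $g$ are continuous, $\liminf d(r_\rho)\geq d(r)$. Lemma~\ref{lem:outage} now yields
\begin{equation}
\label{eq:liminf}
\liminf_{\rho\to\infty}\bigl(-\log_\rho P_e^*(\rho)\bigr)\geq d(r).
\end{equation}

\subsection{The DMT as a solution to an optimization problem}

The two bounds determine the DMT. To state it also in the form of \cite[Theorem 3]{KV}, define
\begin{equation}
\label{eq:F}
\begin{split}
F(\bar\alpha,\bar\beta,\bar\delta)={}&\sum_{i=1}^u(m+n+2k-2i+1)\alpha_i+\sum_{j=1}^p(m+k-2j+1)\beta_j+\sum_{l=1}^q(n+k-2l+1)\delta_l\\
&-2ku+\sum_{\substack{i\leq u,\ j\leq p\\ i+j\leq m}}(1-\alpha_i-\beta_j)^++\sum_{\substack{i\leq u,\ l\leq q\\ i+l\leq n}}(1-\alpha_i-\delta_l)^+.
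\end{split}
\end{equation}

\begin{thm}
\label{thm:main}
For all $m,k,n\geq1$ and $0\leq r\leq u$, the DMT of the $(m,k,n)$ HD-RC is
\[
d^*(r)=\min\Bigl\{J(a,b,s):(a,b,s)\in\mathcal{P},\ a+\frac{bs}{b+s}\leq r\Bigr\}.
\]
It is achieved by a relay that knows only $t_d^*$. Equivalently, $d^*(r)$ is the minimum of $F$ over the exponent triples that satisfy
\begin{gather}
g\Bigl(\sum_{i=1}^u(1-\alpha_i),\sum_{j=1}^p(1-\beta_j),\sum_{l=1}^q(1-\delta_l)\Bigr)\leq r,\label{eq:rate}\\
\alpha_{m-j+1}+\beta_j\geq1\quad(1\leq j\leq p),\qquad\alpha_{n-l+1}+\delta_l\geq1\quad(1\leq l\leq q).\label{eq:adm}
\end{gather}
\end{thm}

\begin{IEEEproof}
The first two assertions follow from \eqref{eq:limsup}, \eqref{eq:liminf} and Lemma~\ref{lem:outage}. Appendix~\ref{app:F} checks that \eqref{eq:adm} is the same as admissibility, and that $F=\int Q(A,B,S)$ for admissible triples. By Lemma~\ref{lem:jensen}, the minimum of $F$ over admissible triples with mean $x$ is then
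\begin{equation}
\label{eq:FJ}
F(\phi(x))=J(x),
\end{equation}
and the means that occur are exactly the points of $\mathcal{P}$. This gives the last assertion.
\end{IEEEproof}

Exchanging $(m,b)$ with $(n,s)$ preserves $J$, $\mathcal{P}$ and $g$. The $(m,k,n)$ and $(n,k,m)$ channels thus have the same DMT and, as in \cite{KV}, we may assume $m\geq n$. The two-variable form \cite[Theorem 4]{KV} reads as follows.

\begin{thm}
\label{thm:two}
Let $m\geq n$ and $0\leq r\leq n$. Put $b_m=p\land(m-a)$ and $s_m=q\land(n-a)$. Then
\begin{align*}
d^*(r)&=\min_{a\in\mathcal{R},\ b\in\mathcal{B}}F\Bigl(\phi_\alpha(a),\phi_\beta(b),\phi_\delta\Bigl(\frac{b(r-a)}{b-r+a}\Bigr)\Bigr)\\
&=\min_{a\in\mathcal{R},\ b\in\mathcal{B}}J\Bigl(a,b,\frac{b(r-a)}{b-r+a}\Bigr),
\end{align*}
where $\mathcal{B}=\bigl[\frac{s_m(r-a)}{s_m-r+a},\,b_m\bigr]$ and $\mathcal{R}=\{a\in[0,r]:g(a,b_m,s_m)\geq r\}$. Explicitly,
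\begin{equation}
\label{eq:R}
\mathcal{R}=\Bigl[\max\Bigl\{0,\ r-\frac{pq}{p+q},\ r-\sqrt{(m-r)(n-r)},\ a_n^*,\ a_m^*\Bigr\},\ r\Bigr],
\end{equation}
with
\[
a_n^*=\frac{n+r}{2}-\sqrt{\frac{(n-r)^2}{4}+p(n-r)},\qquad
a_m^*=\frac{m+r}{2}-\sqrt{\frac{(m-r)^2}{4}+q(m-r)}.
\]
\end{thm}

\begin{IEEEproof}
The integer point $x_0=(n,\,k\land(m-n),\,0)\in\mathcal{P}$ has $J(x_0)=0$ and $g(x_0)=n\geq r$. Let $x^*$ attain \eqref{eq:d}. Since $J$ is convex and $J(x^*)\geq0$, we have $J\leq J(x^*)$ on the segment from $x^*$ to $x_0$. That segment meets the surface $g=r$, so some minimizer $(a,b,s)$ lies on this surface. If $s>b$, then $(a,s,b)$ also lies in $\mathcal{P}$ and on the surface, and \eqref{eq:squares} gives
\[
J(a,b,s)-J(a,s,b)=(m-n)(s-b)\geq0.
\]
We may therefore take a minimizer with $g=r$ and $b\geq s$.

It remains to solve $g=r$ for $s$. For a given $a\in[0,r]$, membership in $\mathcal{P}$ means $0\leq b\leq b_m$ and $0\leq s\leq s_m$. If $a<r$, the equation is $1/b+1/s=1/(r-a)$. It has a solution in this rectangle exactly when $a\in\mathcal{R}$, and the solutions are $b\in\mathcal{B}$, $s=b(r-a)/(b-r+a)$. If $a=r$, the solutions with $b\geq s$ are $b\in[0,b_m]$, $s=0$, and the same formulas describe them. Together with \eqref{eq:FJ}, this proves both expressions for $d^*(r)$. The endpoint in \eqref{eq:R} is computed in Appendix~\ref{app:R}.
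\end{IEEEproof}

\begin{rem}
The set $\mathcal{R}$ is defined by the same feasibility condition as in \cite{KV}. In the expanded endpoint printed in the arXiv version of that paper, $a\geq0$ is left implicit, and $p$ and $q$ are interchanged in $a_n^*$ and $a_m^*$. The interchange is a misprint. For the $(3,k,1)$ channel with $k\geq3$ and $r=3/4$, the point $(0,3,1)$ gives $d^*(r)\leq3$. It is the only point of $\mathcal{P}$ with $g=r$ at which the coefficient of $k$ in $J$ vanishes. The printed endpoint excludes a neighborhood of it, and so would give a value that is unbounded in $k$.
\end{rem}

\begin{ex}
At integer points, \eqref{eq:Q} gives upper bounds on the DMT by inspection. For $(m,k,n)=(6,5,5)$, the point $(4,2,1)$ has $g=14/3$ and $J=2$, so $d^*(14/3)\leq2$. The full-duplex DMT is the smaller of the DMTs of the $(m+k)\times n$ and $m\times(n+k)$ point-to-point channels~\cite{YE}. At $r=14/3$ it equals $\min\{7/3,22/3\}=7/3$. Thus the half- and full-duplex DMTs can differ when $m>n\geq k$, contrary to Conjecture 1 in the arXiv version of \cite{KV}.
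\end{ex}

\section{Conclusion}
\label{sec:conclusion}

The DMT of the $(m,k,n)$ HD-RC has been derived without eigenvalue densities. Gram--Schmidt orthogonalization shows that an outage pattern costs the average of the polynomial $Q$. Jensen's inequality shows that the cheapest pattern with a given mean costs $J$. The DMT is the minimum of $J$ over the part of the surface $a+bs/(b+s)=r$ that lies in $\mathcal{P}$, which is the two-variable problem of Karmakar and Varanasi.

\appendices

\section{Proof of Lemma~\ref{lem:outage}}
\label{app:outage}

\subsection{Converse}
Fix $\mathcal{H}$ and a scheme of rate $R$, and let $\epsilon$ be its error probability given $\mathcal{H}$. Regard the mode $\Theta$ of the relay (listen or transmit) as part of its input. Fano's inequality and the cut-set bound~\cite{CT} give
\[
(1-\epsilon)R-1\leq\min\{I(X_S;Y_R,Y_D|X_R,\Theta),\ I(X_S,X_R,\Theta;Y_D)\}
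\]
for some input law with $\mathbb{E}\|X_S\|^2\leq\rho$ and $\mathbb{E}\|X_R\|^2\leq\rho$. The second term is at most $1+I(X_S,X_R;Y_D|\Theta)$.

Given a mode of probability $\tau$, the input covariance is $\preceq(2\rho/\tau)I$. The mutual information across either cut in that mode is hence at most $\log L_i+(m+n)\log(2/\tau)$, where $L_i$ is the corresponding determinant in \eqref{eq:C}. Since $\tau\log(2/\tau)\leq2$, we obtain $(1-\epsilon)R\leq C+2+4(m+n)$. If $\kappa\geq3+4(m+n)$, then $C\leq R-\kappa$ implies $\epsilon\geq1/R$. Averaging over $\mathcal{H}$ gives the first inequality.

\subsection{Achievability}
We specialize the QMF argument of \cite{ADT}. Below, $c$ denotes constants that depend only on $(m,k,n)$. Let $T$ be the block length and $\rho'=\rho/(2m+2k)$. The relay listens for $\ell=\lfloor t_d^*T\rfloor$ symbols and rounds its observation to a matrix $y$ of Gaussian integers. It then sends a codeword indexed by $(\ell,y)$. All source and relay codewords have independent $\mathcal{CN}(0,\rho')$ entries, so the ensemble does not depend on $\mathcal{H}$. A node whose codeword violates the power constraint sends zero instead. Fix $\mathcal{H}$ with $t_d^*<1$, which holds almost surely. The probability of a violation then tends to $0$ as $T\to\infty$.

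Let $f_R(\omega)$ and $f_D(\omega,y)$ be the noiseless observations at the relay and the destination that the codewords for message $\omega$ and index $y$ produce. With $\gamma=4(k+n)$, call $(\omega,y)$ \emph{consistent} if
\[
\|y-f_R(\omega)\|^2\leq\gamma T\quad\text{and}\quad\|Y_D-f_D(\omega,y)\|^2\leq\gamma T.
\]
The destination outputs the message of any consistent pair. By the law of large numbers, the true pair $(\omega,y)$ is consistent with probability tending to $1$. For each message $\omega'$, the number of $y'$ that meet the first condition is at most $e^{\gamma T}\sum_{y'}e^{-\|y'-f_R(\omega')\|^2}\leq2^{cT}$.

For $z\sim\mathcal{CN}(0,2\rho'I)$ and a fixed matrix $G$, Markov's inequality gives
\begin{equation}
\label{eq:markov}
\Pr\{\|Gz\|^2\leq8\gamma T\}\leq e^{8\gamma T}\,\mathbb{E}e^{-\|Gz\|^2}=e^{8\gamma T}\det(I+2\rho'G^\dagger G)^{-1}.
\end{equation}
Fix $\omega'\neq\omega$, and suppose that the true pair and some $(\omega',y')$ are both consistent.

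{\it Case 1} ($y'=y$): Then $\|f_R(\omega)-f_R(\omega')\|^2+\|f_D(\omega,y)-f_D(\omega',y)\|^2\leq8\gamma T$. The relay codeword cancels. By \eqref{eq:markov}, this event has probability at most $2^{cT}L_1^{-\ell}L_0^{-(T-\ell)}$.

{\it Case 2} ($y'\neq y$): Then $\|f_D(\omega,y)-f_D(\omega',y')\|^2\leq4\gamma T$. Condition on the source codebook and the relay noise. This fixes $y$ and the at most $2^{cT}$ candidates $y'$. For each candidate, the difference of the two relay codewords has independent $\mathcal{CN}(0,2\rho')$ entries, so the conditional probability is the same for all of them. Take the union bound, remove the conditioning and apply \eqref{eq:markov}. The probability is at most $2^{cT}L_0^{-\ell}L_2^{-(T-\ell)}$.

By the choice of $\ell$, both bounds are $2^{-T(C-c-o(1))}$. Choose $\kappa\geq c$ and sum over the $2^{TR}$ messages. The ensemble error probability tends to $0$ for almost every $\mathcal{H}$ with $C>R+\kappa$. By dominated convergence, its average over $\mathcal{H}$ has limit superior at most $\Pr\{C\leq R+\kappa\}$. For each $T$, some code in the ensemble does at least as well as the average, which proves the second inequality.

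\section{Proof of Theorem~\ref{thm:main} (Contd.)}
\label{app:F}

We have $A(t)+B(t)>m$ exactly when $B(t)\geq j$ and $A(t)\geq m-j+1$ for some $1\leq j\leq p$. This says that $\alpha_{m-j+1}\leq t<1-\beta_j$. The same reasoning applies to $A+S$, so admissibility is equivalent to \eqref{eq:adm}.

By \eqref{eq:squares},
\[
\begin{split}
Q(A,B,S)={}&mn+km+kn-A(m+n+2k-A)\\
&-B(m+k-B)-S(n+k-S)+AB+AS.
\end{split}
\]
For any number $c$ we have $A(c-A)=\sum_{i\leq A}(c-2i+1)$. Also, $AB$ counts the pairs $(i,j)$ with $\alpha_i\leq t<1-\beta_j$. Therefore
\[
\int A(c-A)=\sum_{i=1}^u(c-2i+1)(1-\alpha_i),\qquad\int AB=\sum_{i\leq u,\ j\leq p}(1-\alpha_i-\beta_j)^+,
\]
and likewise for the other terms. The constants add up to
\[
mn+km+kn-u(m+n+2k-u)-p(m+k-p)-q(n+k-q)=-2ku.
\]
Under \eqref{eq:adm}, the cross terms with $i+j>m$ or $i+l>n$ vanish. What remains of $\int Q(A,B,S)$ is \eqref{eq:F}.

\section{Proof of Theorem~\ref{thm:two} (Contd.)}
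\label{app:R}

Put $h=r-a\in[0,r]$. Since $g$ is monotone, $a\in\mathcal{R}$ exactly when $bs\geq h(b+s)$ for all four pairs $(b,s)\in\{p,\,m-r+h\}\times\{q,\,n-r+h\}$. These four inequalities are
\[
h(p+q)\leq pq,\qquad h^2\leq(m-r)(n-r),\qquad h^2\leq(p-h)(n-r),\qquad h^2\leq(q-h)(m-r).
\]
Solving each of them for $h\geq0$ gives \eqref{eq:R}.

\begin{thebibliography}{99}

\bibitem{ZT}
L.~Zheng and D.~N.~C. Tse, ``Diversity and multiplexing: A fundamental tradeoff in multiple-antenna channels,'' \emph{IEEE Trans. Inform. Th.}, vol.~49, pp. 1073--1096, May 2003.

\bibitem{YE}
M.~Yuksel and E.~Erkip, ``Multiple-antenna cooperative wireless systems: A diversity-multiplexing tradeoff perspective,'' \emph{IEEE Trans. Inform. Th.}, vol.~53, pp. 3371--3393, Oct. 2007.

\bibitem{ADT}
A.~S. Avestimehr, S.~N. Diggavi, and D.~N.~C. Tse, ``Wireless network information flow: A deterministic approach,'' \emph{IEEE Trans. Inform. Th.}, vol.~57, pp. 1872--1905, Apr. 2011.

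\bibitem{PAT}
S.~Pawar, A.~S. Avestimehr, and D.~N.~C. Tse, ``Diversity-multiplexing tradeoff of the half-duplex relay channel,'' in \emph{Proc. Allerton Conf. on Comm., Control, and Comput.}, 2008, pp. 27--33.

\bibitem{OD}
A.~\"Ozg\"ur and S.~N. Diggavi, ``Approximately achieving Gaussian relay network capacity with lattice-based QMF codes,'' \emph{IEEE Trans. Inform. Th.}, vol.~59, Dec. 2013.

\bibitem{LVY}
O.~L\'ev\^eque, C.~Vignat, and M.~Y\"uksel, ``Diversity-multiplexing tradeoff for the MIMO static half-duplex relay,'' \emph{IEEE Trans. Inform. Th.}, vol.~56, Jul. 2010; arXiv:0812.3404.

\bibitem{KVsym}
S.~Karmakar and M.~K. Varanasi, ``The diversity-multiplexing tradeoff of the symmetric MIMO half-duplex relay channel,'' in \emph{Proc. IEEE Intl. Symp. Inform. Th.}, 2010; arXiv:1005.4951.

\bibitem{KV}
S.~Karmakar and M.~K. Varanasi, ``The diversity-multiplexing tradeoff of the MIMO half-duplex relay channel,'' \emph{IEEE Trans. Inform. Th.}, vol.~58, pp. 7168--7187, Dec. 2012. Statement numbers refer to arXiv:1106.6323.

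\bibitem{KVddf}
S.~Karmakar and M.~K. Varanasi, ``The diversity-multiplexing tradeoff of the dynamic decode-and-forward protocol on a MIMO half-duplex relay channel,'' 2010, arXiv:1008.1455.

\bibitem{Bartlett}
M.~S. Bartlett, ``On the theory of statistical regression,'' \emph{Proc. Roy. Soc. Edinburgh}, vol.~53, pp. 260--283, 1933.

\bibitem{BG}
P.~Businger and G.~H. Golub, ``Linear least squares solutions by Householder transformations,'' \emph{Numer. Math.}, vol.~7, pp. 269--276, 1965.

\bibitem{Slock}
D.~T.~M. Slock, ``On the diversity-multiplexing tradeoff for frequency-selective MIMO channels,'' in \emph{Proc. Inform. Th. and Applications Workshop}, San Diego, CA, 2007.

\bibitem{JV}
Y.~Jiang and M.~K. Varanasi, ``The RF-chain limited MIMO system---Part I: Optimum diversity-multiplexing tradeoff,'' \emph{IEEE Trans. Wireless Commun.}, vol.~8, Oct. 2009.

\bibitem{CT}
T.~M. Cover and J.~A. Thomas, \emph{Elements of Information Theory}. Wiley, 1991.

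\end{thebibliography}

\end{document}
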